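\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\longrightarrow}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\TR}{\mathit{TR}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trc}{\mathrm{trc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
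\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The multiplicative trace for commutative ring spectra]
{Uniqueness of the multiplicative cyclotomic trace\\ for commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55P43, 19D10}
\keywords{Algebraic $K$-theory, commutative ring spectra, topological
cyclic homology, cyclotomic trace, Adams operations}

\begin{abstract}
We classify the multiplicative natural transformations from algebraic
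$K$-theory to topological cyclic homology ($\TC$) when both are regarded
only as functors of commutative rings, or of commutative ring spectra. For
every $1\le n\le\infty$, the space of natural $E_n$ ring maps $K\to\TC$ is
discrete and has two points: the cyclotomic trace and its composite with
duality. For $p$-adic $\TC$ the space is $\bZ_p^\times$.

We also prove that the topological Dennis trace is the unique natural ring
map $K\to\THH$ carrying the class of a unit $t$ to $\dlog t$, and that the
Adams operations are the only natural ring endomorphisms of $p$-adic $\TC$
on connective commutative ring spectra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cyclotomic trace $\trc\colon K\to\TC$ of \cite{BHM}, together with the
topological Dennis trace $\tr\colon K\to\THH$ that it refines, underlies
many calculations in algebraic $K$-theory. When the input is a commutative
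ring or ring spectrum, these are maps of commutative ring spectra, and the
calculations usually depend on this fact.

Blumberg, Gepner, and Tabuada \cite{BGT2} characterized the traces by their
multiplicativity. They regard $K$ and $\THH$ as lax symmetric monoidal
functors on small idempotent-complete stable $\infty$-categories, and show
that the space of multiplicative transformations $K\to\THH$ is
contractible. They prove the same for the finite stages of $\TC$, and
deduce a characterization of the cyclotomic trace. The reason is that
$K$-theory is the tensor unit among additive invariants.

To use their theorem, one needs a transformation defined on all stable
$\infty$-categories. It does not apply to a map which is only known to be
natural for homomorphisms of commutative rings. In that setting the
statement is in fact false, since the trace can be composed with the
duality involution of $K$-theory or with Adams operations. In this paper we
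remove the requirement of a noncommutative extension and compute the
resulting space of multiplicative maps to $\TC$. Duality and the Adams
operations account for all of it.

\subsection*{Statement of results}

Let $\cC$ be any one of the following $\infty$-categories:
\begin{enumerate}
\item[(a)] ordinary commutative rings;
\item[(b)] animated (simplicial) commutative rings;
\item[(c)] connective $E_\infty$ ring spectra;
\item[(d)] all $E_\infty$ ring spectra.
\end{enumerate}
Fix $1\le n\le\infty$. For functors $F$ and $E$ from $\cC$ to $E_\infty$
ring spectra, we write $\Mult_n(F,E)$ for the space of natural $E_n$ ring
maps $F\to E$. We denote connective $K$-theory by $K$, the integral theory
of \cite{NS} by $\TC$, and $p$-completion by a subscript $p$.

A natural map $f\colon K\to\THH$ sends $[t]\in K_1(\bZ[t^{\pm1}])$ to
$\lambda\dlog t$ for an integer $\lambda$, which we call the \emph{degree}
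of $f$ (Lemma~\ref{lem:degree}). Maps to $\THH_p$ have a degree in $\bZ_p$,
and maps to $\TC$ or $\TC_p$ have the degree of their projection to $\THH$
or $\THH_p$. Let $\delta$ be the involution of $K$ given by dualizing
perfect modules. Our main result is the following.

\begin{theorem}\label{thm:iTC} \textup{(see Theorem~\ref{thm:TC})}
The degree gives equivalences with discrete spaces
\[
\Mult_n(K,\TC)\simeq\{\pm1\},\qquad \Mult_n(K,\TC_p)\simeq\bZ_p^\times .
\]
The points of the first space are $\trc$ and $\trc\circ\delta$. The points
of the second are the composites $\psi^\lambda\circ\trc$ with the Adams
operations.
\end{theorem}

The theorem imposes no normalization on the maps, and no compatibility with
transfers, Morita equivalences, or the tower defining $\TC$. It implies
that a natural map of associative ring spectra $K\to\TC$ has a unique
$E_\infty$ refinement. The range of $n$ is optimal: for every integer $a$
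the map $a\cdot\trc+(1-a)\cdot\trc\circ\delta$ is unital of degree $2a-1$,
so there are infinitely many $E_0$ maps.

For $\THH$ a normalization is needed, and we determine exactly which
degrees give uniqueness.

\begin{theorem}\label{thm:iTHH} \textup{(see Theorem~\ref{thm:THH})}
For each integer $m$, the subspace of $\Mult_n(K,\THH)$ of maps of degree
$m$ is nonempty. It is contractible if and only if $m=\pm1$. In particular,
up to contractible choice, $\tr$ is the only natural $E_n$ ring map
$K\to\THH$ which sends $[t]$ to $\dlog t$.
\end{theorem}

We do not determine the full homotopy type of these subspaces for
$m\ne\pm1$.

Both theorems come from one calculation. Let $\bT$ be the circle and put
$\bI=\bS\otimes_{\bS^{\bT}}\bS$. This is a lift to the sphere spectrum of
the ring $\Int(\bZ)\subset\mathbb{Q}[x]$ of integer-valued polynomials.

\begin{theorem}\label{thm:icore} \textup{(see Theorem~\ref{thm:core})}
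Let $\cC$ be as in \textup{(b)}, \textup{(c)}, or \textup{(d)}, with
initial object $k$. Let $E$ be $\THH$, $\THH^{tC_p}$, or the $p$-completion
of either. The space of natural $E_n$ ring maps $K\to E$ of invertible
degree is equivalent to the space of $E_n$ ring maps $\bI\to E(k)$ which
send $x$ to a unit.
\end{theorem}

The degree of a map to $\THH^{tC_p}$ is defined in
Section~\ref{sec:admissible}. The idea of the proof is to differentiate. A
multiplicative map $f$ of invertible degree can be recovered from its
values on the classes $[1+\eps]\cdot y$ in the $K$-theory of the dual
numbers. To first order, these values depend only on the Goodwillie
derivative of $K$-theory, which is $\THH$ up to a shift by the
Dundas--McCarthy theorem. So $f$ factors through an $R$-linear map out of
$\THH(R)$. A second differentiation identifies these maps.

\subsection*{Applications}

The first application is the counterpart of the result of \cite{BGT2} on
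the finite stages $\TC^m$ of $p$-typical topological cyclic homology.

\begin{corollary} \textup{(see Corollary~\ref{cor:finite})}
In cases \textup{(a)}, \textup{(b)}, and \textup{(c)}, the space of natural
$E_n$ ring maps $K\to\TC^m$ lifting the topological Dennis trace is
contractible.
\end{corollary}

Since the proof uses little about $K$-theory besides its derivative, we may
also change the source.

\begin{corollary} \textup{(see Corollary~\ref{cor:endo})}
In cases \textup{(b)} and \textup{(c)}, the Adams operations give an
equivalence $\bZ_p^\times\simeq\Mult_n(\TC_p,\TC_p)$, and
$\Mult_n(\TC,\TC)\simeq\{\pm1\}$.
\end{corollary}

\begin{corollary} \textup{(see Corollary~\ref{cor:schemes})}
Theorems~\ref{thm:iTC} and~\ref{thm:iTHH} hold for non-connective
$K$-theory $\bK$, in each of the four cases and also on quasi-compact
quasi-separated schemes.
\end{corollary}

We close with the relation to other work. The method of \cite{BGT2} has
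been developed in several directions, including Waldhausen
$\infty$-categories \cite{Barwick}, a general multiplicative Yoneda lemma
\cite{Nikolaus}, and equivariant and hermitian theories \cite{HR,CDH}.
These results concern functors of categories. They also identify the trace
on noncommutative inputs, about which our theorems say nothing.

Ramzi \cite{Ramzi} computed the endomorphisms of $\THH$ on stable
$\infty$-categories (he credits Efimov with an independent proof), and
notes that he cannot access $\THH$ as a functor of ring spectra. The use of
the Dundas--McCarthy theorem to study operations, and the role of
$\bS^{\bT}$, both appear in his work. He deduces facts about $\THH$ from
the universal property of $K$-theory. That property is unavailable here,
and we argue in the opposite direction.

For schemes, the closest result is the algebraic Snaith theorem of Annala
and Iwasa \cite{AI}: $\bK$ is the universal Zariski sheaf with an action of
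the Picard stack and a projective bundle formula. We expect that it gives
another approach to the maps of invertible degree in case (a). Our operator
$d$ is modeled on the inversion of the Bott element in their theorem, with
$[1+\eps]$ in its place. This avoids projective bundles and Chern classes,
and so allows us to treat ring spectra. The use of integer-valued
polynomials to prove rigidity of $E_\infty$ structures on $K$-theory goes
back to \cite{BR} and, in motivic homotopy theory, to \cite{NSO}.

\subsection*{Notations}

We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and
$\otimes$ for the smash product. We enlarge the universe so that $\cC$ is
small, and let $\cD=\Fun(\cC,\Sp)$ with the pointwise tensor product. Thus
$\Mult_n$ is the mapping space in $\Alg_{E_n}(\cD)$. The forgetful functor
$R\mapsto R$ is a commutative algebra $\cO$ in $\cD$. In
Sections~\ref{sec:linear} and~\ref{sec:admissible}, $\cC$ is as in (b),
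(c), or (d), and $k$ is its initial object, $\bZ$ or $\bS$.

\section{Background on $\THH$ and $\TC$}\label{sec:background}

For an $E_\infty$ ring $R$, the ring $\THH(R)$ is the tensor of $R$ with
the space $\bT$ \cite{MSV}. Each $\theta\in\bT$ gives a ring map
$\iota_\theta\colon R\to\THH(R)$, and we make $\THH$ an $\cO$-algebra
through $\iota_1$. The Frobenius $\varphi_p\colon\THH\to\THH^{tC_p}$ is a
$\bT$-equivariant map of commutative algebras, where $\bT$ acts on the
target through $\bT\cong\bT/C_p$. Following \cite{NS}, we define $\TC$ for
all $R$ as the equalizer of the canonical and Frobenius maps. Thus
\begin{equation}\label{eq:TC}
\begin{aligned}
\TC&=\Eq\Bigl(\THH^{h\bT}\rightrightarrows
\textstyle\prod_p(\THH^{tC_p})^{h\bT}\Bigr),\\
\TC_p&\simeq\Eq\Bigl((\THH_p)^{h\bT}\rightrightarrows
((\THH^{tC_p})_p)^{h\bT}\Bigr)
\end{aligned}
\end{equation}
as commutative algebras. For connective $R$, the spectrum $\TC_p(R)$ agrees
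with the $p$-completion of the classical theory \cite[II.4.10]{NS}. We
orient $\bT$ so that $\tr[t]=\dlog t=t^{-1}dt$, where $dt$ is the image of
the fundamental class under $\theta\mapsto\iota_\theta(t)$.

\begin{lemma}\label{lem:degree}
Let $f$ be a natural map of spectra from $K$ to $\THH$, respectively to
$\THH_p$. There is a unique $\lambda\in\bZ$, respectively
$\lambda\in\bZ_p$, such that $f[u]=\lambda\dlog u$ for every unit $u$ of an
ordinary commutative ring.
\end{lemma}

\begin{proof}
We have $f[t]=h(t)\dlog t$ for a unique $h$ in $\bZ[t^{\pm1}]$ or its
$p$-completion. Apply $f$ to the relation $[st]=[s]+[t]$ over
$\bZ[s^{\pm1},t^{\pm1}]$ and compare the coefficients of $\dlog s$. This
gives $h(st)=h(s)$, so $h$ is constant. The formula for $u$ follows by
naturality.
\end{proof}

The $m$-th power map of $\bT$ induces a natural $R$-algebra endomorphism
$\psi^m$ of $\THH(R)$. Likewise, $\THH_p(R)$ is the $p$-completed tensor of
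$R$ with $K(\bZ_p,1)$. The automorphisms $\lambda\in\bZ_p^\times$ of this
group act on the second diagram in \eqref{eq:TC}, and give compatible
natural $E_\infty$ automorphisms $\psi^\lambda$ of $\THH_p$ and $\TC_p$;
see \cite[\S9.4]{BMS} and \cite[4.5.3]{BCD}. By the description of $dt$,
the maps $\psi^m\circ\tr$ and $\psi^\lambda\circ\trc$ have degrees $m$ and
$\lambda$. The duality $\Perf(R)\simeq\Perf(R)^{\mathrm{op}}$ and the
multiplicative invariance of $K$-theory under passage to opposite
categories give a natural $E_\infty$ automorphism $\delta$ of $K$ and of
$\bK$. It sends $[t]$ to $[t^{-1}]$, so $\trc\circ\delta$ has degree $-1$.

We need two standard facts about split square-zero extensions. Neither
involves a connectivity hypothesis. First, giving an $R$-module $V$ weight
one yields a natural $\bT$-equivariant decomposition of $\THH(R)$-modules
\[
\THH(R\oplus V)\simeq\THH(R)\oplus\bigoplus_{m\ge1}W_m(R,V),
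\]
and as spectra with $\bT$-action
\begin{equation}\label{eq:weights}
W_m(R,V)\simeq\bT_+\otimes_{C_m}\Sigma^{-1}\THH\bigl(R;(\Sigma V)^{\otimes_R m}\bigr).
\end{equation}
Here $C_m$ acts by the cyclic invariance of $\THH$; see
\cite[\S4]{Raskin}.

Second, put $R[\eps]=R\oplus R$. This is the ring of the pointed monoid
$\{0,1,\eps\}$ with $\eps^2=0$. If $B_m$ denotes the weight $m$ part of the
cyclic bar construction of this monoid, then
$W_m(R,R)\simeq\THH(R)\otimes B_m$. Each $B_m$ is a finite $\bT$-complex,
and $B_1\cong\bT_+$ is the orbit of $\eps$. The Frobenius of
$\THH(R[\eps])$ is the product of that of $\THH(R)$ with the diagonal maps
\begin{equation}\label{eq:diagonal}
B_m\cong(B_{pm})^{C_p}\subset B_{pm};
\end{equation}
see \cite{HM,Speirs}.

\section{Linearization and the Dundas--McCarthy theorem}\label{sec:linear}

Let $\cT_R\subset\Mod_R$ be the full subcategory generated by $R$ under
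finite colimits. Let $\cT\to\cC$ be the coCartesian fibration of pairs
$(R,V)$ with $V\in\cT_R$. The split square-zero extension $R\oplus V$
defines a functor $\cT\to\cC$. We call a functor $G\colon\cT\to\Sp$
\emph{linear} if it preserves finite colimits in $V$ for each $R$.

The union of the desuspensions of $\cT_R$ is the stable subcategory
generated by $R$. Hence the functors $\cT_R\to\Sp$ which preserve finite
colimits form an $\infty$-category equivalent to $\Mod_R$, naturally in
$R$. It follows that
\[
N\longmapsto\bigl((R,V)\mapsto N(R)\otimes_RV\bigr)
\]
identifies $\cO$-modules in $\cD$ with linear functors. In particular, a
natural map between linear functors is automatically $\cO$-linear.

If $G(R,0)\simeq0$ for all $R$, then $\colim_i\Omega^iG(R,\Sigma^iV)$ is
the initial linear functor under $G$. We call it the \emph{linearization}
of $G$. Its formation commutes with tensoring with objects of $\cD$. For
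$M\in\cD$, let $\wt M(R,V)$ be the complement of the summand $M(R)$ in
$M(R\oplus V)$, and let $\partial M$ be the $\cO$-module corresponding to
the linearization of $\wt M$. If $M$ is itself an $\cO$-module, the map
$M(R)\otimes_R(R\oplus V)\to M(R\oplus V)$ restricts to
\[
s_M\colon M(R)\otimes_RV\too\wt M(R,V),
\]
which is natural for $\cO$-linear maps in $M$.

\begin{definition}\label{def:L}
A \emph{$\THH$-algebra} is a commutative algebra $E$ in $\cD$ with a
$\bT$-action and an equivariant map of commutative algebras $\THH\to E$.
Let $E_\theta$ be $E$, regarded as an $E\otimes\cO$-module through
$\iota_\theta$, and put
\[
L_E=\colim_{\theta\in\bT}E_\theta .
\]
As an $E$-module this is $E\otimes\bT_+$. We write $c\colon L_E\to E$ for
the $E$-linear map collapsing $\bT$. The usual cell structure of $\bT$
gives a cofiber sequence of $E\otimes\cO$-modules
\[
E\stackrel{j}{\too}L_E\stackrel{q}{\too}\Sigma E,
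\]
where $E$ stands for $E_1$. Finally, we put
\[
\sigma=c\circ s_{L_E}\colon L_E(R)\otimes_RV\too\wt E(R,V).
\]
\end{definition}

Informally, $\sigma(e,\theta,v)=e\cdot\iota_\theta(v)$. The map $\sigma$ is
$E(R)$-linear, and we have $cj\simeq\id$ and $\sigma j\simeq s_E$.

\begin{lemma}\label{lem:dTHH}
For $E=\THH$, the map $\sigma$ is an equivalence onto $W_1$, and the
projection onto $W_1$ identifies $\partial\THH$ with $L_{\THH}$.
\end{lemma}

\begin{proof}
The map $\sigma$ lands in weight one. Its source and $W_1$ are linear, and
for $V=R$ it is induced by $\bT_+\cong B_1$. For $m\ge2$ we have
$W_m(R,\Sigma^iR)\simeq\THH(R)\otimes W_m(\bS,\Sigma^i\bS)$. The second
factor is $mi$-connective, so $W_m$ has trivial linearization.
\end{proof}

The next proposition is the theorem of Dundas and McCarthy \cite{DM} in the
form that we need; compare \cite{Hesselholt}. We deduce it from the version
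of Harpaz, Nikolaus, and Saunier \cite{HNS}, in order to identify the map
and to include non-connective rings.

\begin{proposition}\label{prop:DM}
Let $F$ be $K$ or $\bK$, or let $F=\TC$ in case \textup{(b)} or
\textup{(c)}. Write $\tr\colon F\to\THH$ for the natural map. Then
$q\circ\partial\tr\colon\partial F\to L_{\THH}\to\Sigma\THH$ is an
equivalence.
\end{proposition}

\begin{proof}
The map $\wt K\to\wt{\bK}$ is a connective cover, so
$\partial K\simeq\partial\bK$. For connective rings $\wt K\simeq\wt{\TC}$
by the Dundas--Goodwillie--McCarthy theorem \cite{DGM,Raskin}. We may
therefore take $F=K$.

Fix $R$. For a finite pointed space $U$, put
$G(U)=\Perf(R\oplus(R\otimes U))$, and let $H(U)$ be the stable
$\infty$-category of perfect $R$-modules $P$ equipped with a map
$P\to P\otimes\Sigma U$. For $R=\bS$ there is a natural equivalence
$G\simeq H$ \cite[\S2.1]{HNS}. Tensoring with $\Perf(R)$ gives a natural
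functor $G\to H$ for any $R$. It is fully faithful, as one checks on the
generator, and it is an equivalence when $U$ is a point.

Put $G'(U)=G(*)\times_{G(\Sigma U)}G(*)$, and define $H'$ in the same way.
Then $G'\simeq H'$ by full faithfulness, and $H\simeq H'$ by inspection.
Writing $\wt K$ here for $K$-theory relative to $U=*$, consider
\[
\wt KG(U)\too\wt KG'(U)\too\Omega\wt KG(\Sigma U)\too\Omega\wt KH(\Sigma U).
\]
Under $G'\simeq H$, the two composites of adjacent maps are the
stabilization maps of $\wt KG$ and $\wt KH$. Both become equivalences after
linearization in $U$. By the two-out-of-six property, so does
$\wt KG\to\wt KH$.

The main theorem of \cite{HNS} provides a trace map, natural in a stable
$\infty$-category and a bimodule, which exhibits
$\THH(R)\otimes\Sigma U$ as the linearization of $\wt KH(U)$. By
naturality, its restriction to $KG(U)$ is the Dennis trace (which is
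determined by its value on the unit \cite[10.6]{BGT1}) followed by a map
\[
\id\otimes\gamma\colon\THH(R)\otimes\THH(\bS\oplus\Sigma^\infty U)
\too\THH(R)\otimes\Sigma U,
\]
where $\gamma$ does not depend on $R$. Linearize and take $U=S^0$. We find
that $(\id\otimes\partial\gamma)\circ\partial\tr$ is an equivalence, for a
map $\partial\gamma\colon\bS\otimes\bT_+\to\Sigma\bS$. Every such map is an
integer multiple of $q$. The case $R=\bS$ shows that the integer is $\pm1$.
\end{proof}

\section{An extension criterion for multiplicative maps}\label{sec:criterion}

In this section we reduce a comparison of spaces of $E_n$ algebra maps to a
statement about homotopy groups of mapping spectra. Let $\cV$ be a stable
presentably symmetric monoidal $\infty$-category with unit $\one$. Fix an
object $J$, a map $r\colon\underline{\mathrm{Hom}}(J,\one)\to\one$, a
commutative algebra $A$, and a map $\beta\colon J\to A$. For an $A$-module
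$M$, multiplication by $\beta$ and composition with $r$ give an
endomorphism
\[
d\colon\map(M,\one)\to\map(J\otimes M,\one)
\simeq\map(M,\underline{\mathrm{Hom}}(J,\one))\to\map(M,\one),
\]
where the mapping spectra are taken in $\cV$. It is natural in the
$A$-module $M$. Let $\Lambda(M)$ be the limit of the tower obtained by
iterating $d$. The functor $\Lambda$ takes colimits to limits.

\begin{definition}
An object $N$ of $\cV$ is \emph{negligible} if
$\map(X\otimes N,\one)\simeq0$ for all $X\in\cV$. An $A$-module $M$ is
\emph{$d$-null} if $\Lambda(X\otimes M)\simeq0$ for all $X\in\cV$. The
\emph{degree} of a map $f\colon A\to\one$ is
$r(f\beta)\in\pi_0\map(\one,\one)$. A superscript $\times$ on a mapping
space denotes the components of invertible degree.
\end{definition}

Both conditions may be tested on objects $X$ which generate $\cV$ under
colimits. Both classes are closed under colimits, shifts, extensions, and
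tensoring with objects of $\cV$. A negligible $A$-module is $d$-null.

\begin{lemma}\label{lem:null}
Let $f\colon A\to\one$ be an $E_1$ map of invertible degree, and let
$\one_f$ be the resulting right $A$-module. If $M$ is $d$-null, then
$\one_f\otimes_AM$ is negligible.
\end{lemma}

\begin{proof}
Since $A$ is commutative, $\one_f\otimes_AN$ is an $A$-module for every
$A$-module $N$. We claim that $d$ is invertible on
$\map(\one_f\otimes_AN,\one)$. For $N=X\otimes A$, this spectrum is
$\map(X,\one)$ and $d$ is multiplication by the degree of $f$. These
modules generate $\Mod_A$ under colimits, which proves the claim.

For the same reason, $d$-null modules are closed under tensoring over $A$
with any $A$-module. Thus $\one_f\otimes_AM$ is $d$-null, and the claim for
$N=X\otimes M$ gives
\[
\map(X\otimes\one_f\otimes_AM,\one)\simeq
\Lambda(X\otimes\one_f\otimes_AM)\simeq0. \qedhere
\]
\end{proof}

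\begin{proposition}\label{prop:criterion}
Let $A\to B$ be a map of commutative algebras whose cofiber $Q$ is
$d$-null. For $1\le n\le\infty$, restriction is an equivalence
\[
\Map_{E_n}(B,\one)^\times\simeq\Map_{E_n}(A,\one)^\times,
\]
where degrees on the left are computed after restriction to $A$.
\end{proposition}

\begin{proof}
Suppose first that $n=1$. An $E_1$ map $f\colon A\to\one$ is the same as a
left $A$-module structure on $\one$ \cite[\S4.7.1]{HA}; call this module
$N$. The fiber over $f$ is the space of $B$-module structures on the object
$N$ of $\Mod_A$. This is the space of maps from $B$ to the internal
endomorphism algebra $\underline{\mathrm{End}}_A(N)$ in
$\Alg_{E_1}(\Mod_A)$.

Consider the symmetric monoidal localization of $\Mod_A$ which kills the
localizing tensor ideal generated by $Q$. If $f$ has invertible degree,
then $N$ is local, since by Lemma~\ref{lem:null}
\[
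\map_A(X\otimes Q,N)\simeq\map(X\otimes\one_f\otimes_AQ,\one)\simeq0 .
\]
Hence $\underline{\mathrm{End}}_A(N)$ is local. The localization carries
$B$ to the initial algebra, so the fiber over $f$ is contractible.

For a finite set $I$, call an $E_1$ map from $A^{\otimes I}$ or
$B^{\otimes I}$ to $\one$ \emph{good} if its restriction to every tensor
factor has invertible degree. The map $A^{\otimes I}\to B^{\otimes I}$ is a
composite of maps $C\otimes A\to C\otimes B$, each with $d$-null cofiber
$C\otimes Q$. By the case just proved, it induces an equivalence on spaces
of good maps.

Now let $n>1$. By additivity \cite[\S5.1.2]{HA}, $E_n$ algebras in $\cV$
are $E_{n-1}$ algebras in $\Alg_{E_1}(\cV)$, where $\infty-1=\infty$. The
end formula for natural transformations \cite[5.1]{GHN} therefore expresses
$\Map_{E_n}(A,\one)$, naturally in $A$, as a limit over the twisted arrow
category of $E_{n-1}^\otimes$. The term for an arrow lying over
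$\alpha\colon\langle s\rangle\to\langle t\rangle$ is
\[
\prod_{i=1}^t\Map_{E_1}(A^{\otimes\alpha^{-1}(i)},\one).
\]
The transition maps forget factors of this product, precompose with
multiplications and units of $A$, and tensor maps together. These
operations preserve good maps. So the good maps form a subdiagram, and its
limit is $\Map_{E_n}(A,\one)^\times$. The same holds for $B$, and the two
subdiagrams are equivalent by the previous paragraph.
\end{proof}

\section{Integer-valued polynomials over the sphere}\label{sec:int}

Let $\bI=\bS\otimes_{\bS^{\bT}}\bS$, where both maps $\bS^{\bT}\to\bS$ are
evaluation at $1$. Each loop $m\in\Omega\bT\simeq\bZ$ gives an $E_\infty$
map $\ev_m\colon\bI\to\bS$. The analogue of the following lemma over $\bZ$
is well known; see for instance \cite{Toen}.

\begin{lemma}\label{lem:int}
The spectrum $\bI$ is a sum of copies of $\bS$. The maps $\ev_m$ identify
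$\pi_0\bI$ with the ring $\Int(\bZ)$ of polynomial functions $\bZ\to\bZ$
with rational coefficients.
\end{lemma}

\begin{proof}
The cofiber of the unit $\bS\to\bS^{\bT}$ is $\Sigma^{-1}\bS$. So every
layer of the bar filtration of $\bI$ is $\bS$, and the filtration splits
for connectivity reasons.

Let $\bS_\theta$ be the $\bS^{\bT}$-module given by evaluation at $\theta$.
For an $\bS^{\bT}$-module $M$, let $\tau$ be the monodromy of the local
system $\theta\mapsto\bS_\theta\otimes_{\bS^{\bT}}M$. The limit of this
system, which is the fiber of $\tau-1$, is $M$. The telescope of $\tau-1$
vanishes for $M=\bS^{\bT}$, and hence for all $M$. Taking $M=\bS_1$, we see
that $\tau-1$ is locally nilpotent and surjective on $\pi_0\bI$, with
kernel $\bZ\cdot1$.

The map $(\ev_m)_m\colon\pi_0\bI\to\bZ^{\bZ}$ carries $\tau$ to translation
by a generator of $\bZ$. By induction on $i$, it maps the kernel of
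$(\tau-1)^i$ isomorphically onto the kernel of the $i$-th difference
operator. The union of the latter kernels is $\Int(\bZ)$.
\end{proof}

We write $x\in\Int(\bZ)$ for the identity function.

\begin{lemma}\label{lem:points}
Let $A$ be an $E_\infty$ ring and $1\le n\le\infty$.
\begin{enumerate}
\item If $A$ is $p$-complete, then $\Map_{E_n}(\bI,A)$ is discrete. If
moreover $\pi_0A=\bZ_p$, then evaluation at $x$ identifies it with $\bZ_p$.
\item If $A$ is connective, $\pi_0A=\bZ$, and $\pi_iA$ is finite for $i>0$,
then evaluation at $x$ identifies $\Map_{E_n}(\bI,A)$ with $\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite set $Y$ and any $A$, we claim that $\Map_{E_n}(\bS^Y,A)$ is
the discrete set of families $(e_y)_{y\in Y}$ of orthogonal idempotents in
$\pi_0A$ with sum $1$. To compute the fiber over a given family, we may
split $A$ as a product and assume that some $e_y$ equals $1$. Apply
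Proposition~\ref{prop:criterion} in $\Mod_A$ to the $y$-th projection
$A^Y\to A$, with $J=A$, $r=\id$, and $\beta$ the $y$-th idempotent. It
shows that the fiber is contractible.

By Mahler's theorem, $\pi_0\bI_p$ is the ring of continuous functions
$\bZ_p\to\bZ_p$. Its idempotents give an $E_\infty$ map
$\colim_i\bS^{\bZ/p^i}\to\bI_p$. This is a mod $p$ homology isomorphism of
connective spectra, hence a $p$-adic equivalence. For $p$-complete $A$ we
obtain
\[
\Map_{E_n}(\bI,A)\simeq\lim_i\Map_{E_n}(\bS^{\bZ/p^i},A),
\]
which is discrete. If $\pi_0A=\bZ_p$, the limit is $\lim_i\bZ/p^i$, and the
point $\lambda$ induces evaluation of functions at $\lambda$. This proves
(1).

In (2), the ring $A$ is the pullback of
$\bZ\to\prod_p\bZ_p\leftarrow\prod_pA_p$. By (1), the second map induces an
equivalence on $\Map_{E_n}(\bI,-)$. Hence $\Map_{E_n}(\bI,A)$ is equivalent
to $\Map_{E_n}(\bI,\bZ)$, the set of ring homomorphisms $\Int(\bZ)\to\bZ$.
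These are the evaluations at integers.
\end{proof}

\section{$\THH$ and its Tate construction as admissible theories}
\label{sec:admissible}

We now isolate the property of a target $E$ which lets us differentiate
maps into it, and prove Theorem~\ref{thm:icore}.

\begin{definition}
A $\THH$-algebra $E$ is \emph{admissible} if it is equipped with an
$E(R)$-linear retraction
\[
\pi\colon\wt E(R,V)\too L_E(R)\otimes_RV
\]
of $\sigma$, natural in $(R,V)\in\cT$.
\end{definition}

\begin{proposition}\label{prop:admissible}
The algebra $\THH$ is admissible, and so is $\THH^{tC_p}$, regarded as a
$\THH$-algebra through $\varphi_p$. The $p$-completion of an admissible
algebra is admissible.
\end{proposition}

\begin{proof}
For $\THH$, take the projection onto weight one (Lemma~\ref{lem:dTHH}). For
the last assertion, $p$-complete $\pi$. The $p$-completion of
$L_E(R)\otimes_RV$ is $L_{E_p}(R)\otimes_RV$, since both are linear and
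they agree for $V=R$.

Let $E=\THH^{tC_p}$. Projection onto weight $p$ gives a natural
$E(R)$-linear map $\wt E(R,V)\to W_p(R,V)^{tC_p}$. It suffices to show that
its composite with $\sigma$,
\begin{equation}\label{eq:tate}
L_E(R)\otimes_RV\too W_p(R,V)^{tC_p},
\end{equation}
is an equivalence.

We first check that the target is linear. By \eqref{eq:weights}, the
$C_p$-spectrum $W_p(R,V)$ is naturally an extension of two shifts of
$Z(V)=\THH(R;(\Sigma V)^{\otimes_Rp})$. The functor $Z$ is the diagonal of
a cyclically symmetric functor of $p$ variables, exact in each. A cofiber
sequence $V'\to V\to V''$ therefore gives a finite filtration of $Z(V)$
whose extreme layers are $Z(V')$ and $Z(V'')$, and whose other layers are
induced from the trivial group. Thus $Z(V)^{tC_p}$ is exact in $V$, as in
\cite[III.1.1]{NS}.

We may now take $V=R$. By \eqref{eq:diagonal}, the map \eqref{eq:tate}
becomes
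\[
\THH(R)^{tC_p}\otimes B_1\simeq
\bigl(\THH(R)\otimes(B_p)^{C_p}\bigr)^{tC_p}\too
\bigl(\THH(R)\otimes B_p\bigr)^{tC_p}.
\]
This is an equivalence, because $B_p$ is obtained from its fixed points by
attaching finitely many free $C_p$-cells.
\end{proof}

For the rest of the section, fix an admissible $E$. The retraction $\pi$ is
compatible with that of $\THH$. Indeed, the two resulting maps from
$\wt{\THH}$ to the linear functor $L_E(R)\otimes_RV$ agree after
composition with $\sigma$, so they agree by Lemma~\ref{lem:dTHH}.

We apply Section~\ref{sec:criterion} in $\cV=\Mod_E(\cD)$, testing on the
objects $X\otimes E$ for $X\in\cD$. Put
\[
h=\Sigma^\infty_+\Map_{\cC}(k[\eps],-)\otimes E .
\]
Since $R[\eps]$ is the coproduct of $R$ and $k[\eps]$, the dual
$\underline{\mathrm{Hom}}(h,\one)$ is the functor $R\mapsto E(R[\eps])$.
Taking $V=R$, and extending by zero on the summand $E(R)$, we regard $\pi$
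as a map from this dual to $L_E$.

\subsection*{Linear maps out of $\THH$}

\begin{lemma}\label{lem:split}
Let $M$ be an $\cO$-module. The map $c_*\colon\map_{\cO}(M,L_E)\to\map(M,E)$
has the retraction $f\mapsto\pi\circ f\circ s_M$. The forgetful map
$\map_{\cO}(M,E)\to\map(M,E)$ also has a retraction.
\end{lemma}

\begin{proof}
The composite $\pi fs_M$ is a map of linear functors, and so is an
$\cO$-linear map $M\to L_E$. If $g\colon M\to L_E$ is $\cO$-linear, then
\[
\pi\,c\,g\,s_M\simeq\pi\,c\,s_{L_E}\,g=\pi\sigma g\simeq g .
\]
This proves the first statement. The action of $\theta\in\bT$ on $E$ is an
$\cO$-linear equivalence $E_1\simeq E_\theta$. These equivalences
trivialize the local system of $\cO$-modules $E_\theta$, so $j$ has an
$\cO$-linear retraction. The second statement follows, since the forgetful
map is $c_*j_*$.
\end{proof}

The maps $\iota_\theta$ assemble to a map of commutative $E$-algebras
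$\cO\otimes E\to E^{\bT}$. We augment both by evaluation at $1\in\bT$.
Since $\THH\simeq\cO\otimes_{\cO\otimes\cO}\cO$, we obtain a map of
commutative $E$-algebras
\[
\Psi_E\colon\THH\otimes_{\cO}E\simeq E\otimes_{\cO\otimes E}E
\too E\otimes_{E^{\bT}}E\simeq E\otimes\bI .
\]
It is obtained by base change from $\Psi_{\THH}$. Let
$\Psi\colon\THH\to\THH\otimes\bI$ be the restriction of $\Psi_{\THH}$ to
the first factor. The $\cO$-algebra map $(\id\otimes\ev_m)\circ\Psi$ is
classified by the loop $\theta\mapsto\iota_{\theta^m}$, so it is $\psi^m$.

\begin{proposition}\label{prop:stepone}
The cofiber of $\Psi_E$ is negligible.
\end{proposition}

\begin{proof}
Put $A=\cO\otimes E$ and $B=E^{\bT}$. For this proof take $J=h$ and
$r=c\pi$, and let $\beta\colon J\to A$ classify $\eps\in\pi_0k[\eps]$. We
claim that the cofiber $Q$ of $A\to B$ is $d$-null.

Let $X\in\cD$ and $M=X\otimes\cO$. The $E$-linear dual of
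$B=\lim_\theta E_\theta$ is $L_E$ as an $A$-module, and the dual of the
unit of $B$ is $c$. So the restriction map
$\map_{\cV}(X\otimes B,\one)\to\map_{\cV}(X\otimes A,\one)$ is
\[
c_*\colon\map_{\cO}(M,L_E)\too\map(M,E).
\]
It is injective on homotopy groups by Lemma~\ref{lem:split}. Multiplication
by $\eps$ on $M$ is the map $s_M$ for $V=R$, so $df=c_*(\pi fs_M)$ for
every $f\colon M\to E$. Hence $d$ vanishes on the cokernel of $c_*$, and
therefore on $\pi_*\map_{\cV}(X\otimes Q,\one)$. This proves the claim.

The augmentation $A\to E$ has degree $c\pi\sigma j(1)=1$. By
Lemma~\ref{lem:null}, the map $E\to E\otimes_AB$ has negligible cofiber. So
does its retraction $E\otimes_AB\to E$, which is $B$-linear. Applying
$-\otimes_BE$ to this retraction gives $\Psi_E$, and this operation
preserves negligible objects by the bar construction.
\end{proof}

\subsection*{Maps out of $K$-theory}

Let $F$ be as in Proposition~\ref{prop:DM}. From now on we take
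\[
J=\Sigma h,\qquad r=q\pi\colon\Omega E(R[\eps])\to E(R),\qquad A=F\otimes E,
\]
and we let $\beta\colon J\to A$ classify $[1+\eps]\in\pi_1F(k[\eps])$. The
degree of a map $f\colon F\to E$ is then $r(f[1+\eps])\in\pi_0E(k)$.

The weight one part of $\dlog(1+\eps)$ is $d\eps$, and $q(d\eps)=1$. Since
$\pi_0\THH(k)=\bZ$, we may compute over $\bZ$ and conclude that
$r(\tr[1+\eps])=1$. It follows that for maps from $K$ to $\THH$ or $\THH_p$
this degree is that of Lemma~\ref{lem:degree}. By the compatibility of the
retractions, composition with $\THH\to E$ or $\THH_p\to E_p$ carries
degrees to their images.

\begin{proposition}\label{prop:steptwo}
The cofiber of $F\otimes E\to\THH\otimes_{\cO}E$ is $d$-null.
\end{proposition}

\begin{proof}
For $X\in\cD$, the relevant map of mapping spectra is
\[
\tr^*\colon\map_{\cO}(X\otimes\THH,E)\too\map(X\otimes F,E).
\]
We will show that $d$ annihilates its kernel and cokernel on homotopy
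groups. Then $d^2$ annihilates the homotopy groups of its fiber, which
suffices. Since $X$ is arbitrary, we need only consider $\pi_0$.

For $M\in\cD$ and a map $f\colon X\otimes M\to E$, linearize the composite
\[
X(R)\otimes\wt M(R,V)\stackrel{f}{\too}\wt E(R,V)
\stackrel{q\pi}{\too}\Sigma E(R)\otimes_RV .
\]
This gives an $\cO$-linear map $Df\colon X\otimes\partial M\to\Sigma E$,
naturally in $M$. If $M$ is an $F$-module, multiplication by $[1+\eps]$
gives a map
\[
b_M\colon\Sigma M(R)\too\wt M(R,R)\too\partial M(R).
\]
Omitting the identity of $X$ from the notation, the definition of $d$ reads
\begin{equation}\label{eq:d}
\Sigma(df)\simeq Df\circ b_M .
\end{equation}
The map $q\circ b_{\THH}$ is $\THH$-linear and sends $1$ to
$r(\tr[1+\eps])=1$, so it is the identity. Let $e=q\circ\partial\tr$ be the
$\cO$-linear equivalence of Proposition~\ref{prop:DM}. Since $\tr$ is
multiplicative, $e\circ b_F\simeq q\circ b_{\THH}\circ\Sigma\tr\simeq\Sigma\tr$.

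For the cokernel, let $f\colon X\otimes F\to E$. Then \eqref{eq:d} gives
\[
\Sigma(df)\simeq(Df\circ e^{-1})\circ\Sigma\tr .
\]
As $Df\circ e^{-1}$ is $\cO$-linear, $df$ lies in the image of $\tr^*$.

For the kernel, let $g\colon X\otimes\THH\to E$ be $\cO$-linear with
$g\circ\tr\simeq0$. Then $Dg\circ\partial\tr\simeq D(g\circ\tr)\simeq0$.
The map $j\colon\THH\to L_{\THH}=\partial\THH$ is the linearization of
$s_{\THH}$. Since $g$ is $\cO$-linear,
\[
Dg\circ j\simeq q\pi\circ g\circ s_{X\otimes\THH}
\simeq q\pi\circ s_E\circ g\simeq qj\circ g\simeq0 .
\]
Because $e$ is an equivalence, so is
$(\partial\tr,j)\colon\partial F\oplus\THH\to L_{\THH}$. Hence
$Dg\simeq0$. By \eqref{eq:d}, the map in $\cD$ underlying $dg$ is null. By
Lemma~\ref{lem:split}, $dg$ is then null as an $\cO$-linear map.
\end{proof}

\begin{theorem}\label{thm:core}
Let $E$ be admissible, let $F$ be as in Proposition~\ref{prop:DM}, and let
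$1\le n\le\infty$. For an $E_n$ map $a\colon\bI\to E(k)$, the composite
\[
F\stackrel{\tr}{\too}\THH\stackrel{\Psi}{\too}\THH\otimes\bI
\stackrel{a}{\too}E
\]
has degree $a(x)$. This construction is an equivalence from the space of
those $a$ for which $a(x)$ is a unit to $\Mult_n(F,E)^\times$.
\end{theorem}

\begin{proof}
The map $r$ is $E(k)$-linear and compatible with the corresponding map for
$\THH$. So the degree of the composite is $a(w)$, where
\[
w=(r\otimes\id)\Psi(\tr[1+\eps])\in\pi_0(\THH(k)\otimes\bI)=\Int(\bZ).
\]
The value of $w$ at an integer $m$ is the degree of $\psi^m\circ\tr$, which
is $m$. Thus $w=x$.

By Propositions~\ref{prop:stepone} and~\ref{prop:steptwo}, the composite
$F\otimes E\to\THH\otimes_{\cO}E\to E\otimes\bI$ has $d$-null cofiber. The
spaces of $E_n$ maps in $\cV$ from its source and target to $\one$ are
$\Mult_n(F,E)$ and $\Map_{E_n}(\bI,E(k))$. Now apply
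Proposition~\ref{prop:criterion}.
\end{proof}

\section{Uniqueness results}\label{sec:unique}

We return to the four cases of the introduction, with $1\le n\le\infty$.
The following lemma reduces case (a) to case (b).

\begin{lemma}\label{lem:ordinary}
Let $E$ be a functor from animated commutative rings to $E_\infty$ rings.
The space $\Mult_n(K,E)$ is unchanged by restriction to ordinary
commutative rings.
\end{lemma}

\begin{proof}
By a theorem of Bhatt and Lurie \cite[Appendix~A]{EHKSY}, connective
$K$-theory of animated rings is left Kan extended from smooth
$\bZ$-algebras. The indexing categories have finite coproducts and so are
sifted. Hence $K$ is also a left Kan extension as a functor to $E_n$ rings,
and the same holds for its restriction to ordinary rings. Both mapping
spaces can therefore be computed on smooth $\bZ$-algebras.
\end{proof}

\subsection*{The topological Dennis trace}

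\begin{theorem}\label{thm:THH}
The degree gives equivalences
\[
\Mult_n(K,\THH)^\times\simeq\{\pm1\},\qquad
\Mult_n(K,\THH_p)^\times\simeq\bZ_p^\times .
\]
For an integer $m\ne\pm1$, the component of $\Mult_n(K,\THH)$ containing
the degree $m$ map $\psi^m\circ\tr$ is not simply connected.
\end{theorem}

\begin{proof}
The rings $\THH(\bS)=\bS$ and $\THH(\bZ)$ are connective, with $\pi_0=\bZ$
and finite higher homotopy groups. The first statement thus follows from
Theorem~\ref{thm:core} and Lemmas~\ref{lem:points} and~\ref{lem:ordinary}.

For the second, choose a prime $p$ dividing $m$. The circle acts on
$\Mult_n(K,\THH)$, and we show that the orbit of $\psi^m\circ\tr$ is an
essential loop. Let $B$ be the operator on $H_*(\THH(\bF_p);\bF_p)$ given
by the action of the fundamental class of $\bT$. If the loop were null,
then $B\circ(\psi^m\circ\tr)_*$ would vanish on $H_*(K(\bF_p);\bF_p)$.

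By B\"okstedt's calculation \cite[\S5]{AR}, the homology of $\THH(\bF_p)$
is polynomial over the dual Steenrod algebra on the class
$\mu=B\bar\tau_0$, and $B\bar\tau_1=\mu^p$. (For $p=2$, read $\bar\xi_1$
and $\bar\xi_2$ for $\bar\tau_0$ and $\bar\tau_1$.) The ring map $\psi^m_*$
fixes the dual Steenrod algebra and sends $\mu$ to $m\mu=0$. Hence it
agrees with $\psi^0_*$, and $(\psi^m\circ\tr)_*$ is induced by
\[
K(\bF_p)\too\bZ\too\bF_p\stackrel{\iota_1}{\too}\THH(\bF_p).
\]
The first map is a mod $p$ equivalence by Quillen's calculation
\cite{Quillen}, and $\bar\tau_1$ comes from the homology of $\bZ$. So
$\bar\tau_1$ is in the image of $(\psi^m\circ\tr)_*$. Since
$B\bar\tau_1\neq0$, the loop is essential.
\end{proof}

\subsection*{The cyclotomic trace}

For maps to $\TC$, the condition on the degree is automatic.

\begin{proposition}\label{prop:unit}
Every natural $E_1$ ring map $f\colon K\to\TC_p$ has degree in
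$\bZ_p^\times$.
\end{proposition}

\begin{proof}
Let $\fo$ be the ring of integers of $\mathbb{C}_p$. We use the following
facts; see \cite{Suslin}, \cite[Theorem~C]{CMM}, and \cite[\S1.3]{HN}.
There are equivalences of ring spectra
$ku_p\simeq K(\fo)_p\simeq\TC_p(\fo)$, the second given by $\trc$. A
compatible system of primitive $p^i$-th roots of unity $\zeta_i$ determines
a generator $b$ of $\pi_2K(\fo)_p$, whose reduction modulo $p^i$ is the
unique class with Bockstein $[\zeta_i]$. Finally,
$\pi_2\THH_p(\fo)\cong\fo$, and $\tr(b)$ is a nonzero element of this
group.

Write $f(b)=u\cdot\trc(b)$ with $u\in\bZ_p$. The reduction of $b^{p-1}$
modulo $p$ is the image of $v_1\in\pi_{2p-2}(\bS/p)$. The maps $f$ and
$\trc$ are unital, so they agree on this class. Thus $u^{p-1}\equiv1$
modulo $p$, and $u$ is a unit.

It remains to identify $u$ with the degree $\lambda$ of $f$. Let $\bar f$
be the projection of $f$ to $\THH_p$, and put $R_i=\bZ[\zeta_i]$. Choose
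$b_i\in\pi_2(K(R_i)/p^i)$ with Bockstein $[\zeta_i]$; it maps to the
reduction of $b$. The group $\pi_2\THH(R_i)=\mathit{HH}_2(R_i)$ is the
annihilator in $R_i$ of the derivative of the cyclotomic polynomial, so it
is zero. The Bockstein
\[
\pi_2(\THH(R_i)/p^i)\too\pi_1\THH_p(R_i)
\]
is therefore injective. By Lemma~\ref{lem:degree}, it sends both
$\bar f(b_i)$ and $\lambda\,\tr(b_i)$ to $\lambda\dlog\zeta_i$. Hence
$\bar f(b)\equiv\lambda\,\tr(b)$ modulo $p^i$ for all $i$. Since $\fo$ is
$p$-adically separated and torsion free, $u=\lambda$.
\end{proof}

\begin{theorem}\label{thm:TC}
The degree gives equivalences
\[
\Mult_n(K,\TC)\simeq\{\pm1\},\qquad\Mult_n(K,\TC_p)\simeq\bZ_p^\times .
\]
The components are represented by $\trc$ and $\trc\circ\delta$, and by the
maps $\psi^\lambda\circ\trc$, respectively.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ordinary} we may exclude case (a). Put
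$M=\Mult_n(K,\THH)$ and $N(p)=\Mult_n(K,\THH^{tC_p})$. By \eqref{eq:TC},
\[
\Mult_n(K,\TC)\simeq
\Eq\Bigl(M^{h\bT}\rightrightarrows\prod_pN(p)^{h\bT}\Bigr).
\]
By Proposition~\ref{prop:unit}, applied at every prime, each point of this
space lies over $M^\times\simeq\{\pm1\}$. The ring $\THH(k)^{tC_p}$ is
$p$-complete \cite[I.2.9]{NS}, so $N(p)^\times$ is discrete by
Theorem~\ref{thm:core} and Lemma~\ref{lem:points}. As $\bT$ is connected,
passage to homotopy fixed points does not change the discrete spaces
$M^\times$ and $N(p)^\times$.

The fiber of $\Mult_n(K,\TC)\to M^\times$ over $f$ is thus a product, over
all $p$, of spaces of paths in $N(p)^{h\bT}$ from $\varphi_pf$ to the
canonical image of $f$. The point $\varphi_pf$ has invertible degree, so
its component is contractible. Each fiber is therefore empty or
contractible. The maps $\trc$ and $\trc\circ\delta$ show that neither fiber
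is empty.

For $\TC_p$, use the same argument with the admissible algebras $\THH_p$
and $(\THH^{tC_p})_p$. The fiber over $\lambda\in\bZ_p^\times$ contains
$\psi^\lambda\circ\trc$.
\end{proof}

\subsection*{Variants}

Fix $p$. For connective rings, the fixed point spectra
$\TR^m=\THH^{C_{p^{m-1}}}$ are given inductively by the pullbacks of
commutative algebras
\[
\TR^{m+1}\simeq\THH^{hC_{p^m}}\times_{(\THH^{tC_p})^{hC_{p^{m-1}}}}\TR^m
\]
along the canonical map and the Frobenius \cite[\S II.4]{NS}. The theory
$\TC^m$ is the equalizer of the two maps $\TR^m\rightrightarrows\TR^{m-1}$.
We project both theories to $\THH$ by the inclusion of fixed points.

\begin{corollary}\label{cor:finite}
In cases \textup{(a)}, \textup{(b)}, and \textup{(c)}, the spaces of
natural $E_n$ ring maps $K\to\TR^m$ and $K\to\TC^m$ lifting $\tr$ are
contractible.
\end{corollary}

\begin{proof}
We may exclude case (a). By Theorem~\ref{thm:THH}, the spaces in question
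are the spaces of maps of degree $1$. We use induction on $m$. Let
$f\colon K\to\TR^{m+1}$ have degree $1$. In the notation of the last proof,
its image in $M^{hC_{p^m}}$ lies in the contractible component of the
trace. Its image in $N(p)^{hC_{p^{m-1}}}$ therefore also lies in the
contractible component of the trace. It follows that the degree of its
image in $\Mult_n(K,\TR^m)$ maps to $1$ in $\pi_0\THH(k)^{tC_p}$. This ring
has characteristic zero, since it maps to
$\pi_0\THH(\fo)^{tC_p}\cong\fo$ \cite[\S6]{BMS}, so that degree is $1$.
Thus the degree $1$ part of $\Mult_n(K,\TR^{m+1})$ is a pullback of
contractible spaces. Both maps $\TR^m\to\TR^{m-1}$ preserve the trace, so
the statement for $\TC^m$ follows.
\end{proof}

\begin{lemma}\label{lem:source}
Let $\cC$ be as in \textup{(b)}, \textup{(c)}, or \textup{(d)}, let $F$ be
as in Proposition~\ref{prop:DM}, and let $E$ be $\THH$, $\TC$, or the
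$p$-completion of either. The restriction map
$\Mult_n(F,E)\to\Mult_n(K,E)$ has contractible fibers over the maps of
invertible degree.
\end{lemma}

\begin{proof}
For admissible targets this follows from Theorem~\ref{thm:core}, applied to
$K$ and to $F$. By \eqref{eq:TC}, the fibers for $\TC$ and $\TC_p$ are
limits of such fibers.
\end{proof}

Taking $F=\TC$ and applying Theorem~\ref{thm:TC}, we obtain the following.

\begin{corollary}\label{cor:endo}
In cases \textup{(b)} and \textup{(c)}, we have
$\Mult_n(\TC,\TC)\simeq\{\pm1\}$, and the Adams operations give an
equivalence $\bZ_p^\times\simeq\Mult_n(\TC_p,\TC_p)$.
\end{corollary}

\begin{corollary}\label{cor:schemes}
Theorems~\ref{thm:THH} and~\ref{thm:TC} hold with $\bK$ in place of $K$, in
each of the cases \textup{(a)}--\textup{(d)} and on quasi-compact
quasi-separated schemes.
\end{corollary}

\begin{proof}
The essential loops of Theorem~\ref{thm:THH} extend to $\bK$. It therefore
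suffices to establish the conclusion of Lemma~\ref{lem:source} for $F=\bK$,
and on rings only case (a) remains. Let $E$ be as in that lemma. Each map
$K\to E$ of invertible degree differs from the trace by $\delta$ or by an
automorphism of $E$, so we need only consider the fiber over the trace.

Apply Proposition~\ref{prop:criterion} in $\Mod_E(\cD)$ to
$K\otimes E\to\bK\otimes E$. Take
$J=\Sigma\Sigma^\infty_+\Map(\bZ[t^{\pm1}],-)\otimes E$ and $\beta=[t]$.
The Mayer--Vietoris sequence of $\mathbb{P}^1_R$ and the projective bundle
formula give a natural $E(R)$-linear map
$r\colon\Omega E(R[t^{\pm1}])\to E(R)$ which sends the trace of $[t]$ to
$1$. The $K$-module $\bK/K$ is built by extensions and a sequential colimit
from its Postnikov layers $P$. Multiplication by $[t]$ is a map
$\Sigma\Sigma^\infty_+\Map(\bZ[t^{\pm1}],-)\otimes P\to P$, and it is null
because $P$ is concentrated in one degree. Thus $(\bK/K)\otimes E$ is
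$d$-null, and the fiber over the trace is contractible.

Finally, $\bK$ and $E$ satisfy Zariski descent, so the space of natural
maps on schemes is the same as on affine schemes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V.~Angeltveit and J.~Rognes, \emph{Hopf algebra structure on
topological Hochschild homology}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem{AI} T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality
of $K$-theory}, arXiv:2204.03434.

\bibitem{BR} A.~Baker and B.~Richter, \emph{On the $\Gamma$-cohomology of
rings of numerical polynomials and $E_\infty$ structures on $K$-theory},
Comment. Math. Helv. \textbf{80} (2005).

\bibitem{Barwick} C.~Barwick, \emph{Multiplicative structures on algebraic
$K$-theory}, arXiv:1304.4867.

\bibitem{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological
Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES
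\textbf{129} (2019).

\bibitem{BGT1} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal
characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17}
(2013).

\bibitem{BGT2} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{Uniqueness
of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014);
arXiv:1103.3923.

\bibitem{BHM} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The
cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math.
\textbf{111} (1993).

\bibitem{BCD} M.~Brun, G.~Carlsson, and B.~I. Dundas, \emph{Covering
homology}, arXiv:0706.0626.

\bibitem{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land,
K.~Moi, D.~Nardin, T.~Nikolaus, and W.~Steimle, \emph{Hermitian $K$-theory
for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory},
arXiv:2611.13248.

\bibitem{CMM} D.~Clausen, A.~Mathew, and M.~Morrow, \emph{$K$-theory and
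topological cyclic homology of henselian pairs}, J. Amer. Math. Soc.
\textbf{34} (2021).

\bibitem{DGM} B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy, \emph{The
local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{DM} B.~I. Dundas and R.~McCarthy, \emph{Stable $K$-theory and
topological Hochschild homology}, Ann. of Math. \textbf{140} (1994).

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and
M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi
\textbf{8} (2020).

\bibitem{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits
and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem{HNS} Y.~Harpaz, T.~Nikolaus, and V.~Saunier, \emph{Trace methods
for stable categories I: The linear approximation of algebraic $K$-theory},
arXiv:2411.04743.

\bibitem{Hesselholt} L.~Hesselholt, \emph{Stable topological cyclic
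homology is topological Hochschild homology}, Ast\'erisque \textbf{226}
(1994).

\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite
algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997).

\bibitem{HN} L.~Hesselholt and T.~Nikolaus, \emph{Topological cyclic
homology}, arXiv:1905.08984.

\bibitem{HR} K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives
and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, September 2017.

\bibitem{MSV} J.~McClure, R.~Schw\"anzl, and R.~Vogt,
\emph{$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure
Appl. Algebra \textbf{121} (1997).

\bibitem{NSO} N.~Naumann, M.~Spitzweck, and P.~A. {\O}stv{\ae}r,
\emph{Existence and uniqueness of $E_\infty$ structures on motivic
$K$-theory spectra}, arXiv:1010.3944.

\bibitem{Nikolaus} T.~Nikolaus, \emph{Stable $\infty$-operads and the
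multiplicative Yoneda lemma}, preprint, 2016.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic
homology}, Acta Math. \textbf{221} (2018).

\bibitem{Quillen} D.~Quillen, \emph{On the cohomology and $K$-theory of the
general linear groups over a finite field}, Ann. of Math. \textbf{96}
(1972).

\bibitem{Ramzi} M.~Ramzi, \emph{On endomorphisms of topological Hochschild
homology}, arXiv:2503.04438.

\bibitem{Raskin} S.~Raskin, \emph{On the Dundas--Goodwillie--McCarthy
theorem}, arXiv:1807.06709.

\bibitem{Speirs} M.~Speirs, \emph{On the $K$-theory of truncated polynomial
algebras, revisited}, Adv. Math. \textbf{366} (2020).

\bibitem{Suslin} A.~A. Suslin, \emph{On the $K$-theory of local fields},
J. Pure Appl. Algebra \textbf{34} (1984).

\bibitem{Toen} B.~To\"en, \emph{Le probl\`eme de la sch\'ematisation de
Grothendieck revisit\'e}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4}
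(2020).

\end{thebibliography}

\end{document}
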